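# A sharp relation between mixing and reaction efficiency in closed domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time an autocatalytic reaction needs to spread through a closed, stirred container. For every incompressible flow, in any dimension, we prove that the Fisher–KPP burning time at diffusivity $D$ is at most the inert mixing time at the larger diffusivity $kD$, plus a multiple of $k\tau$. Here $\tau$ is the chemical time and $k\ge1$ is arbitrary. A mixing time of order $D^{-a}$ therefore forces a burning time $O(D^{-a/(1+a)})$. This improves the known exponent $\min(a,1/2)$ for all $0<a<1$. It is optimal, since every pair of positive exponents compatible with it occurs. We also prove a $D^{-1/4}$ law for steady planar flows with differential rotation, and determine where it holds. For Arrhenius reactions the optimal general exponent is $\min(a,1/2)$.

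Keywords: reacting flows; burning time; mixing time

PACS numbers: 05.45.-a; 47.70.Fw

## I. Introduction

Plankton blooms, atmospheric chemistry and premixed flames all involve a substance that reproduces itself while a fluid carries it along. The standard model for its concentration $\theta\in[0,1]$ is

$$\partial_t\theta+\mathbf u\cdot\nabla\theta=D\Delta\theta+\frac1\tau f(\theta),\tag{1}$$

with a prescribed incompressible velocity $\mathbf u(\mathbf x,t)$. We always assume that $f$ is Lipschitz, vanishes at $0$ and $1$, and is positive in between. In particular $f(\theta)\le K\theta$ for some $K$.

We call $f$ *nondegenerate* if $f(\theta)\ge\mu\,\theta(1-\theta)$ for some $\mu>0$. The main example is the Fisher–Kolmogorov–Petrovsky–Piskunov (FKPP) term $\theta(1-\theta)$. We call $f$ *degenerate* if $f(\theta)\le K\theta^2$, as for the Arrhenius term $(1-\theta)e^{-\theta_c/\theta}$. An inert substance in the same flow obeys

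$$\partial_tP+\mathbf u\cdot\nabla P=D\Delta P.\tag{2}$$

In an unbounded periodic flow, Eqs. (1) and (2) are summarized by a front speed and an effective diffusivity. In two dimensions the former is comparable to the square root of the latter, and in higher dimensions this can fail [2,3]. In a container no larger than its eddies, the relevant quantities are instead the burning time $t_b$ and the mixing time $t_m$.

Berti, Vergni, Visconti and Vulpiani [1] computed both times for two laminar flows. They found that $t_b$ is much less sensitive to the flow than $t_m$, and described the reaction as a "dynamical regulator". They also reported $t_b\sim D^{-1/4}$ for both the FKPP and the Arrhenius term. These findings are numerical, and they give no general relation between the two times.

Two general upper bounds are available.

* The universal estimate of the burning rate by Constantin, Kiselev, Oberman and Ryzhik [4] leads, in a container, to $t_b=O(D^{-1/2})$.
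* Mixing first and reacting afterwards gives $t_b\lesssim t_m+\tau$. This was argued for closed vessels in Ref. [5]. He and Kiselev [6] proved an estimate of this type for an absorbing reaction.

If $t_m\sim D^{-a}$, these give $t_b=O(D^{-\min(a,1/2)})$. To our knowledge this is the best general statement so far.

Our main result (Theorem 2) is that, for nondegenerate reactions and every incompressible flow,

$$t_b(D)\le\inf_{k\ge1}\big[\,t_m(kD)+C\tau k\,\big],\tag{3}$$

with an explicit constant independent of the flow and of the container. Both bounds above are special cases. Optimizing over $k$ gives the smaller exponent $a/(1+a)$. For example, the shear dispersion time $D^{-1/3}$ [7] becomes $D^{-1/4}$.

The idea behind Eq. (3) comes from the large-deviation view of FKPP fronts [8,9]. Growth by a factor $e^{k}$ compensates for trajectories of probability $e^{-k}$, and these should reach as far as typical trajectories at diffusivity $kD$. We turn this idea into an exact inequality that involves no norm of the velocity.

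Section II proves that inequality and computes the mixing times of the model flows. Section III proves Eq. (3) and its optimality, and then treats steady flows and degenerate reactions. Section IV contains concluding remarks.

## II. Mixing efficiency of inert transport

The container $\Omega$ is a bounded connected Lipschitz domain in any dimension, possibly periodic in some directions. Volumes $|\cdot|$ are fractions of the total volume, and $\langle\cdot\rangle$ is the spatial average. The velocity is measurable and bounded on bounded time intervals. It is divergence free and tangent to the walls, meaning that $\langle\mathbf u\cdot\nabla h\rangle=0$ for all $h\in H^1(\Omega)$. Solutions are bounded weak solutions with no flux through the walls.

We use the comparison principle and the usual chain rule for such solutions. If $\partial_th_i+\mathbf u\cdot\nabla h_i=\nu_i\Delta h_i+f_i$, and $\Gamma(h_1,h_2,\dots)$ is smooth on their range, then

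$$\frac{d}{dt}\langle\Gamma\rangle=\sum_i\Big(-\nu_i\langle\nabla h_i\cdot\nabla(\partial_i\Gamma)\rangle+\langle f_i\,\partial_i\Gamma\rangle\Big).\tag{4}$$

The advective terms add up to $\langle\mathbf u\cdot\nabla\Gamma\rangle=0$. We allow $\nu_i<0$ for an equation solved backward in time, and $\nu_i=0$ for a Lipschitz function transported by the flow.

Fix an initial region $\Omega_0$ of volume $\delta$, and thresholds with $0<\delta<\alpha<\beta<1$. Let $U_t^D$ be the propagator of Eq. (2) from time $0$ to time $t$, and put $P_D(t)=U_t^D\mathbf 1_{\Omega_0}$. As in Ref. [1], but without coarse graining, a point counts as occupied when its concentration is at least a quarter of the mean. The occupied volume and the mixing time are

$$A(t)=|\{P_D(t)\ge\delta/4\}|,\qquad t_m(D)=\inf\{t:A(t)\ge\beta\}.$$

The Poincaré inequality gives $\langle(P_D-\delta)^2\rangle\le e^{-cDt}$, so $t_m\le C/D$ for every flow.

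Throughout, $c$ and $C$ are positive constants independent of $D$ and of time. The sign $\asymp$ means that the ratio of two quantities lies between such constants for small $D$.

Our basic tool compares transport at two diffusivities.

**Theorem 1.** *For all bounded $F,G\ge0$, all $T\ge0$ and all $k\ge1$,*

$$\big\langle G^k\,U_T^D F^k\big\rangle\ \ge\ \big\langle G\,U_T^{kD}F\big\rangle^k.\tag{5}$$

For indicator functions, this says that a transition of probability $p$ at diffusivity $kD$ has probability at least $p^k$ at diffusivity $D$.

For $\mathbf u=0$, Eq. (5) is a dual form of the monotonicity of the rescaled entropic transport cost, whose derivative was computed by Conforti and Tamanini [10]. The density $\rho$ below is the Schrödinger bridge of that theory [10,11]. The direct proof given here covers arbitrary time-dependent incompressible drifts.

*Proof.* By adding a small constant and passing to the limit, we may assume that $F$ and $G$ are bounded away from zero. Let $\phi=U_t^{kD}F$ and $w=U_t^DF^k$. Let $\psi$ solve

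$$\partial_t\psi+\mathbf u\cdot\nabla\psi=-kD\Delta\psi,\qquad\psi(T)=G.$$

All three functions are bounded away from zero. By Eq. (4), $Z=\langle\phi\psi\rangle$ is constant, so $Z=\langle G\,U_T^{kD}F\rangle$. Put

$$\rho=\phi\psi/Z,\qquad\mathbf p=\nabla\ln\phi,\qquad\mathbf q=\nabla\ln\psi,\qquad\mathbf z=\nabla\ln w.$$

Applying Eq. (4) to $\phi\psi\ln\phi$, $\phi\psi\ln\psi$ and $\phi\psi\ln w$ gives

$$\frac{d}{dt}\langle\rho\ln\phi\rangle=-kD\langle\rho|\mathbf p|^2\rangle,\qquad\frac{d}{dt}\langle\rho\ln\psi\rangle=kD\langle\rho|\mathbf q|^2\rangle,$$

$$\frac{d}{dt}\langle\rho\ln w\rangle=D\Big\langle\rho\big[\,|\mathbf z|^2-(\mathbf p+\mathbf q)\cdot\mathbf z-k(\mathbf p-\mathbf q)\cdot\mathbf z\,\big]\Big\rangle.$$

Define

$$E(t)=\Big\langle\rho\Big[\ln w-\frac{k+1}{2}\ln\phi+\frac{k-1}{2}\ln\psi\Big]\Big\rangle.$$

Combining the three identities and completing the square, we obtain

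$$\frac{dE}{dt}=D\Big\langle\rho\Big[\Big|\mathbf z-\frac{k+1}{2}\mathbf p+\frac{k-1}{2}\mathbf q\Big|^2+\frac{k^2-1}{4}|\mathbf p+\mathbf q|^2\Big]\Big\rangle\ge0.$$

Since $\langle\rho\rangle=1$, Jensen's inequality gives $\langle\rho\ln\rho\rangle\ge0$. At $t=0$ we have $w=\phi^k$, and hence

$$E(0)=\frac{k-1}{2}\langle\rho\ln(Z\rho)\rangle\ge\frac{k-1}{2}\ln Z.$$

At $t=T$ we have $\psi=G$. Jensen's inequality for the density $\rho$ then gives

$$E(T)=\Big\langle\rho\ln\frac{wG^k}{\rho}\Big\rangle-\frac{k-1}{2}\langle\rho\ln\rho\rangle-\frac{k+1}{2}\ln Z\le\ln\langle wG^k\rangle-\frac{k+1}{2}\ln Z.$$

Thus $E(T)\ge E(0)$ implies $\ln\langle w(T)G^k\rangle\ge k\ln Z$. ∎

For estimates in the opposite direction we use Davies' method of exponential weights [12].

**Lemma 1.** *Let $\Psi$ be Lipschitz on $\Omega\times[0,T]$, with $\partial_t\Psi+\mathbf u\cdot\nabla\Psi=0$ and $\Psi(\cdot,0)=0$ on $\Omega_0$. For $r>0$, put $B=\{\Psi(\cdot,T)\ge r\}$ and $\Lambda=\int_0^T\|\nabla\Psi\|_\infty^2\,dt$. Then*

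$$\langle\mathbf 1_BP_D(T)\rangle\le e^{-r^2/(4D\Lambda)}.$$

*Proof.* For $\Gamma=P_D^2e^{2\lambda\Psi}$ with $\lambda>0$, Eq. (4) gives

$$\frac{d}{dt}\langle\Gamma\rangle=-2D\big\langle e^{2\lambda\Psi}\big(|\nabla P_D|^2+2\lambda P_D\nabla P_D\cdot\nabla\Psi\big)\big\rangle\le2D\lambda^2\|\nabla\Psi\|_\infty^2\langle\Gamma\rangle.$$

Initially $\langle\Gamma\rangle=\delta\le1$. Hence $\langle\mathbf 1_BP_D(T)\rangle\le e^{-\lambda r}\langle\Gamma\rangle^{1/2}\le e^{-\lambda r+D\lambda^2\Lambda}$. Take $\lambda=r/(2D\Lambda)$. ∎

### A. Flow models

We write $\mathbb T=\mathbb R/\mathbb Z$, and $\|x\|$ for the distance from $x$ to the nearest integer.

#### 1. Steady flows with differential rotation

These are steady planar flows for which $\Omega$ is, up to a null set, a countable disjoint union of open annuli of closed streamlines. Each annulus carries smooth area-preserving action-angle coordinates $(\vartheta,I)$, with $\vartheta\in\mathbb T$, in which

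$$\dot\vartheta=\omega(I),\qquad\dot I=0,\qquad\omega'(I)\ne0\ \text{ for almost every }I.$$

The simplest example is the Couette flow $\mathbf u=(y,0)$ in the channel $\mathbb T\times[0,1]$.

For these flows we take $\Omega_0$ open, with boundary of zero area. We denote by $\widehat\Omega_0$ the union of the streamlines in the annuli that meet $\Omega_0$.

#### 2. Pulsed shear flow

Here $\Omega=\mathbb T\times[0,1]$, and $\Omega_0$ is the thin strip $\|x\|\le\delta/2$. The flow depends on two exponents,

$$0<a\le1,\qquad0<b\le\frac{a}{1+a}.\tag{6}$$

Put $\sigma=1/(2b)-1$, so that $1+2\sigma\ge1/a$. Set

$$\kappa=\frac{\delta}{50}\min(\alpha-\delta,1-\beta),\qquad M^2=\frac{2^{4+1/a}}{\kappa^2\delta},\qquad t_n=2^n,\qquad m_n=\lceil t_n^{1/(2a)}\rceil.$$

The velocity is $\mathbf u=(V(y,t),0)$, with

$$V=\sum_{n\ge3}\Big[M\chi_1'(t-t_n)\,\zeta(m_ny)+\chi_2\big(t-\tfrac32t_n\big)\,J_n(y)\Big].\tag{7}$$

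The functions $\chi_1,\chi_2$ are smooth and supported in $(0,1)$, with $\int\chi_1=0$, $\int\chi_1^2=1$, $\chi_2\ge0$ and $\int\chi_2=1$. The function $\zeta$ is a smoothed triangle wave of period one. It satisfies $|\zeta'|\le1$, with $\zeta'=\pm1$ at distance at least $\kappa$ from $\frac12\mathbb Z$.

We call the first terms in Eq. (7) *bursts*. A burst displaces the fluid by

$$X(y,t)=M\sum_n\chi_1(t-t_n)\zeta(m_ny)$$

and then returns it to its place.

The second terms are *kicks*, which act only in thin layers. If $b=a/(1+a)$ we set $J_n=0$. Otherwise $\sigma>0$, and we divide $[0,1]$ into $\lceil t_n^\sigma\rceil$ cells of equal length $\ell_n$. In the cell with centre $y_c$ we set

$$J_n(y)=\eta\Big(\frac{y-y_c}{w_n}\Big),\qquad w_n=\kappa\,\ell_n\,t_n^{-1/2},$$

where $\eta$ is smooth, supported in $(-1,1)$, and has range $[0,1]$. The layers $|y-y_c|\le w_n$ of all the kicks have total length at most $2\kappa\sum_{n\ge3}t_n^{-1/2}<3\kappa$.

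The flow (7) is smooth, and its speed is bounded uniformly in time.

**Analytical results**

For a shear flow in the channel, let $W,W'$ be independent Brownian motions. Let $Y_s$ be $y+\sqrt{2D}\,W_s$ folded into $[0,1]$ by reflection at the walls. Following particles backward in time gives

$$P_D(x,y,T)=\operatorname{Prob}\big[(x-\Xi,Y_T)\in\Omega_0\big],\qquad\Xi=\int_0^TV(Y_s,T-s)\,ds+\sqrt{2D}\,W_T'.\tag{8}$$

We use the following consequence of the Fourier series of a wrapped Gaussian: a Gaussian variable of variance at least one, reduced modulo one, has density at least $1/2$.

As a first example, take the Couette flow, with $\Omega_0$ a rectangle of height $h>\beta$ and width $\delta/h$. Let $T=2D^{-1/3}$. Start from a height in the rectangle at distance at least $(h-\beta)/2$ from its horizontal sides. With probability $1-o(1)$, $Y$ stays between those sides up to time $T$. On that event $\Xi$ coincides with a Gaussian variable of variance at least $2DT^3/3>1$. Thus $P_D\ge\delta/(2h)-o(1)$ on an area $\beta$, and $t_m\le2D^{-1/3}$ for small $D$.

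**Proposition 1.** *For the flow (7), $t_m\asymp D^{-a}$.*

*Proof.* For the upper bound, let $n$ be the first index with $2DM^2m_n^2\ge1$, and put $T=t_n+1\le CD^{-a}$. Since $m_n^2\le2^{2+1/a}m_{n-1}^2$, we have $2Dm_n^2\le\kappa^2\delta/4$ for small $D$.

Consider heights $y$ for which $m_ny$ is at distance at least $2\kappa$ from $\frac12\mathbb Z$. They form a fraction $1-8\kappa\ge\beta$ of all heights. By Kolmogorov's maximal inequality,

$$\sqrt{2D}\,m_n\max_{s\le1}|W_s|<\kappa$$

outside an event of probability at most $\delta/4$. When this holds, $m_nY_s$ stays in one linear piece of $\zeta$ for $s\le1$. The $n$th burst then contributes to $\Xi$ the amount

$$\pm Mm_n\sqrt{2D}\int_0^1\chi_1(1-s)\,dW_s.$$

This variable is Gaussian with variance at least one. Because $\int\chi_1=0$, it is independent of $(W_s)_{s\ge1}$ and $W'$, which determine the rest of $\Xi$. Hence $P_D(x,y,T)\ge\delta/2-\delta/4$ for every $x$, and $A(T)\ge\beta$.

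For the lower bound, take any $T$ and consider $\Xi-X(y,T)$. The $n$th burst contributes at most $Cm_n$ times the oscillation of $Y$ over a unit time interval. The mean of this contribution is at most $Cm_n\sqrt D$. The uniform distribution is stationary for $Y$, so all the kicks together contribute at most $3\kappa$ on average over $y$. Summing over $t_n\le T$ and adding the horizontal noise, we obtain

$$\int_0^1\mathbb E\,|\Xi-X(y,T)|\,dy\le3\kappa+C\sqrt{D(1+T)^{1/a}}.$$

Shifting an arc by $\xi$ changes its indicator by at most $2|\xi|$ in $L^1$. So the $L^1$ distance from $P_D(T)$ to the indicator of $\{\|x-X\|\le\delta/2\}$ is at most twice the last bound. Therefore

$$A(T)\le\delta+\frac{24\kappa}{\delta}+C\sqrt{D(1+T)^{1/a}},$$

which is less than $\beta$ for $T\le cD^{-a}$. ∎

The kicks thus leave the order of the mixing time unchanged. They do, however, bring a very small amount of material to every point much earlier.

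**Proposition 2.** *Let $b<a/(1+a)$, and choose $n$ with $t_n\le D^{-b}<2t_n$. For small $D$, $P_D(2t_n)\ge e^{-Ct_n}$ everywhere.*

*Proof.* Going backward from time $2t_n$, a particle meets a period of rest of length $L=t_n/2-1$, then the $n$th kick, then a second rest of length $L$. Since $D\asymp t_n^{-2-2\sigma}$,

$$\frac{\ell_n^2}{DL}\asymp t_n,\qquad\frac{w_n}{\sqrt D}\asymp t_n^{1/2},\qquad DL\to0.$$

Fix $(x,y)$, and let $Q$ be the cell containing $y$. The transition density of $Y$ dominates the free Gaussian density. Over a time $L$, it is therefore at least $e^{-Ct_n}$ between any two points of $Q$.

Write $\Xi=\Xi_1+\Xi_0$, where $\Xi_1$ comes from the $n$th kick. Let $\nu$ be the law of $\Xi_0$ modulo one when $Y$ is uniform on $Q$ at the end of the second rest. Some arc of length $\delta/4$ has $\nu$-measure at least $\delta/4$. Call its centre $x_0$.

Choose $y_*\in Q$ with $|y_*-y_c|<w_n$ and $J_n(y_*)=x-x_0$ modulo one. Put $d=\delta w_n/(16\|\eta'\|_\infty)$, and consider three successive events.

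1. After the first rest, $|Y-y_*|\le d$. This has probability at least $2d\,e^{-Ct_n}$.
2. During the kick, $Y$ moves by at most $d$. This has conditional probability at least $1/2$, because $d/\sqrt D\to\infty$. Then $Y$ remains in $Q$, and $|\Xi_1-J_n(y_*)|\le\delta/8$.
3. $\|\Xi_0-x_0\|\le\delta/8$. After the second rest, the conditional law of $Y$ dominates $\ell_ne^{-Ct_n}$ times the uniform law on $Q$. So this event has conditional probability at least $\ell_ne^{-Ct_n}\delta/4$.

Together these events imply $\|x-\Xi\|\le\delta/4$. Both $d$ and $\ell_n$ are bounded below by powers of $t_n$, so the claim follows from Eq. (8). ∎

## III. Reactive case

Let $\theta$ solve Eq. (1) with $\theta(0)=\mathbf 1_{\Omega_0}$. The burnt fraction and the burning time are

$$S(t)=\langle\theta(t)\rangle,\qquad t_b(D)=\inf\{t:S(t)\ge\alpha\}.$$

The function $S$ is nondecreasing, and the comparison principle gives

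$$P_D(t)\le\theta(t)\le e^{Kt/\tau}P_D(t).\tag{9}$$

The next lemma converts estimates for $P_D$ into estimates for $t_b$.

**Lemma 2.** *Let $\gamma>0$.*

*(i) Let $f$ be nondegenerate. If $P_D(T)\ge\varepsilon>0$ on a set of volume at least $\alpha+\gamma$, then*

$$t_b\le T+\frac\tau\mu\ln\frac1{\gamma\varepsilon}.$$

*(ii) Let $f$ be arbitrary, and let $r,B,\Lambda$ be as in Lemma 1, with $|B|\ge1-\alpha+\gamma$. If $D(1+T)\Lambda\le c$, then $t_b>T$. Here $c>0$ depends only on $r$, $\gamma$ and $K/\tau$.*

*Proof.* (i) The logistic flow

$$\Phi_s(z)=\frac{z}{z+(1-z)e^{-\mu s/\tau}}$$

is increasing and concave in $z$. It satisfies $\partial_s\Phi_s=(\mu/\tau)z(1-z)\Phi_s'$. For $T\le t\le T+s$, Eq. (4) therefore gives

$$\frac{d}{dt}\langle\Phi_{T+s-t}(\theta)\rangle=-D\langle\Phi''|\nabla\theta|^2\rangle+\frac1\tau\big\langle\Phi'\,[f(\theta)-\mu\theta(1-\theta)]\big\rangle\ge0.$$

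By Eq. (9),

$$S(T+s)\ge\langle\Phi_s(\theta(T))\rangle\ge(\alpha+\gamma)\big(1-\varepsilon^{-1}e^{-\mu s/\tau}\big).$$

For $s=(\tau/\mu)\ln[1/(\gamma\varepsilon)]$, the right side is $(\alpha+\gamma)(1-\gamma)\ge\alpha$.

(ii) Equation (9) and Lemma 1 give

$$S(T)\le\alpha-\gamma+\exp\Big(\frac{KT}{\tau}-\frac{r^2}{4D\Lambda}\Big).$$

This is less than $\alpha$ when $c$ is small. ∎

**Theorem 2.** *Let $f$ be nondegenerate. For every incompressible flow, all $D,\tau>0$ and every $k\ge1$,*

$$t_b(D)\ \le\ t_m(kD)+\frac{2k\tau}{\mu}\,\ln\frac{8}{(\beta-\alpha)\delta}.$$

*Proof.* Let $T$ be any time at which $P_{kD}(T)\ge\delta/4$ on a set of volume at least $\beta$. Put

$$\gamma=\frac{\beta-\alpha}{2},\qquad\varepsilon=\Big(\frac{\gamma\delta}{4}\Big)^k,\qquad B=\{P_D(T)<\varepsilon\}.$$

Suppose that $|B|\ge1-\beta+\gamma$. Then $B$ meets the occupied set in a volume at least $\gamma$, so $\langle\mathbf 1_BP_{kD}(T)\rangle\ge\gamma\delta/4$. Theorem 1, with $F=\mathbf 1_{\Omega_0}$ and $G=\mathbf 1_B$, gives $\langle\mathbf 1_BP_D(T)\rangle\ge\varepsilon$. This contradicts the definition of $B$.

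Hence $P_D(T)\ge\varepsilon$ on a set of volume at least $\beta-\gamma=\alpha+\gamma$. Apply Lemma 2(i), use $\ln[1/(\gamma\varepsilon)]\le2k\ln[4/(\gamma\delta)]$, and take the infimum over $T$. ∎

**Corollary.** *Let $f$ be nondegenerate, and let $D\to0$. If $t_m=O(D^{-a})$ with $a\ge0$, then $t_b=O(D^{-a/(1+a)})$. If $t_m=o(D^{-1})$, then $t_b=o(D^{-1/2})$.*

*Proof.* For the first claim take $k=D^{-a/(1+a)}$. For the second take $k=\varepsilon D^{-1/2}$, let $D\to0$, and then let $\varepsilon\to0$. ∎

In particular, every relaxation enhancing flow in the sense of Ref. [13] beats the laminar burning time $D^{-1/2}$, however weak its enhancement of mixing.

The corollary is the only restriction on the two exponents, apart from $a\le1$.

**Theorem 3.** *Let $f$ be nondegenerate, and let $a,b>0$. There exist a container, an initial region and a flow with*

$$t_m\asymp D^{-a},\qquad t_b\asymp D^{-b}$$

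*if and only if $a\le1$ and $b\le a/(1+a)$. The flow can be chosen planar, smooth and uniformly bounded.*

*Proof.* Necessity follows from $t_m\le C/D$ and the corollary.

For sufficiency take the flow (7). Proposition 1 gives $t_m\asymp D^{-a}$. The bound $t_b\le CD^{-b}$ follows from the corollary if $b=a/(1+a)$. Otherwise it follows from Proposition 2 and Lemma 2(i).

It remains to bound $t_b$ from below. Fix $T\ge8$, and let $\mathcal E\subset[0,1]$ be the union of the layers of all kicks with $t_n\le T$. This set consists of at most $C_1T^\sigma$ intervals, of total length less than $3\kappa$. Put $\ell=\kappa/(C_1T^\sigma)$ and

$$\Psi(x,y,t)=\min\Big\{1,\frac{\operatorname{dist}(y,\mathcal E)}{\ell}\Big\}\,\Big(\|x-X(y,t)\|-\frac\delta2\Big)_+.$$

If there are no kicks, omit the first factor.

This function vanishes initially on $\Omega_0$. It is transported during bursts because then $V=\partial_tX$. It is also transported during kicks, which move only fluid on which $\Psi$ vanishes.

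The first factor equals one outside an area $5\kappa$. The second is at least $\kappa$ outside an area $\delta+2\kappa$. With $r=\kappa$, we therefore have $|B|\ge1-\delta-7\kappa\ge1-\alpha+\kappa$.

Finally, $\|\nabla\Psi\|_\infty\le C(T^\sigma+m_n)$ during the $n$th burst, and $\|\nabla\Psi\|_\infty\le CT^\sigma$ at other times. Hence

$$\Lambda\le C\big(T^{1+2\sigma}+T^{1/a}\big)\le CT^{1+2\sigma}.$$

Since $2+2\sigma=1/b$, Lemma 2(ii) gives $t_b>T$ whenever $DT^{1/b}\le c$. ∎

We now allow general reaction terms. We start from the two balance laws used in Ref. [4]. Equation (4), applied to $\theta$ and $\theta^2$, gives

$$\int_0^\infty\langle f(\theta)\rangle\,dt\le\tau,\qquad D\int_0^\infty\langle|\nabla\theta|^2\rangle\,dt\le\frac32.\tag{10}$$

Put $g(z)=\int_0^z\sqrt f\,\big/\int_0^1\sqrt f$. The Cauchy–Schwarz inequality gives $\int_0^\infty\langle|\nabla g(\theta)|\rangle\,dt\le CD^{-1/2}$. Moreover, for each $\varepsilon>0$,

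$$|g(z)-z|+z(1-z)\le\varepsilon+C_\varepsilon f(z)\qquad(0\le z\le1).$$

Consequently, every interval $[T,2T]$ contains a time at which

$$\langle|\nabla g(\theta)|\rangle\le\frac{C}{T\sqrt D},\qquad\langle|g(\theta)-\theta|\rangle+\langle\theta(1-\theta)\rangle\le e(T),\tag{11}$$

where $e(T)\to0$ as $T\to\infty$, uniformly in $D$.

This yields the two classical bounds in the form that we need.

**Proposition 3.** *For every $f$ and every flow, $t_b\le C\min(D^{-1/2},\,t_m+1)$ for small $D$.*

*Proof.* Take $T=RD^{-1/2}$. At a time satisfying Eq. (11), the $L^1$ Poincaré inequality gives $\langle|\theta-S|\rangle\le C/R+o(1)$. Hence

$$S(1-S)\le\langle\theta(1-\theta)\rangle+\langle|\theta-S|\rangle\le C/R+o(1).$$

Since $S\ge\delta$, this forces $S>\alpha$ for large $R$ and small $D$.

For the second bound, note that $\langle\min(\theta,\delta/4)\rangle$ is nondecreasing in time. This follows from Eq. (4), applied to smooth, concave, nondecreasing approximations of $\min(z,\delta/4)$. Once $A(t)$ has reached $\beta$, this average is at least $\beta\delta/4$ by Eq. (9). From then on $|\{\theta\ge\varepsilon\delta/4\}|\ge\beta-\varepsilon$ for every $\varepsilon\in(0,1)$.

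While $S<\alpha$, we also have $|\{\theta>1-\varepsilon\}|\le\alpha/(1-\varepsilon)$. For a small fixed $\varepsilon$, a definite volume therefore has $\varepsilon\delta/4\le\theta\le1-\varepsilon$. Thus $dS/dt\ge c/\tau$ until $S$ reaches $\alpha$. ∎

For steady flows the exponent $1/4$ is exact, whatever the reaction term, until the streamlines through the initial spot have burnt.

**Theorem 4.** *For a steady flow with differential rotation and every $f$,*

$$t_b\asymp D^{-1/4}\ \text{ if }\ \alpha<|\widehat\Omega_0|,\qquad t_b\asymp D^{-1/2}\ \text{ if }\ \alpha>|\operatorname{cl}\widehat\Omega_0|.$$

*Proof.* We begin with the lower bounds. Since $\delta<\alpha$, there is a smooth function $\Psi_0$, compactly supported in the union of the annuli, that vanishes on $\Omega_0$ and equals one on an area larger than $1-\alpha$. The transported function $\Psi=\Psi_0(\vartheta-t\omega(I),I)$ has $\Lambda\le C(1+T)^3$. Lemma 2(ii) gives $t_b\ge cD^{-1/4}$.

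If $\alpha>|\operatorname{cl}\widehat\Omega_0|$, we can choose $\Psi_0$ independent of $\vartheta$. Then $\Lambda\le CT$, and $t_b\ge cD^{-1/2}$. Proposition 3 supplies the matching upper bound.

Now let $\alpha<|\widehat\Omega_0|$. Because $\Omega_0$ is open, there are finitely many disjoint closed bands $\mathbb T\times I_j$, of total area larger than $\alpha$, with two properties: $\omega'\ne0$ on $I_j$, and $O_j\times I_j\subset\Omega_0$ for some arc $O_j$.

Choose smooth functions $0\le v_j(I)\le1$, supported in $I_j$, such that $\bar\varphi=\sum_jv_j$ satisfies $\langle\bar\varphi\rangle>\alpha$. Choose smooth probability densities $p_j(\vartheta)$ supported in $O_j$, and put

$$\varphi=\sum_jv_j(I)\,p_j\big(\vartheta-t\omega(I)\big).$$

This function is nonnegative and transported by the flow. It is initially supported in $\Omega_0$, has mean $\langle\bar\varphi\rangle$, and satisfies $|\nabla\varphi|\le C(1+t)$. Equations (4) and (10) give, for $t\ge1$,

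$$\langle\theta\varphi\rangle\ge\langle\bar\varphi\rangle-D\int_0^t\langle|\nabla\theta||\nabla\varphi|\rangle\,ds\ge\langle\bar\varphi\rangle-C\sqrt{Dt^3}.\tag{12}$$

Let $q_j$ be a periodic primitive of $p_j-1$. Then

$$p_j(\vartheta-t\omega)-1=-\frac{1}{t\omega'}\,\partial_I\big[q_j(\vartheta-t\omega)\big].$$

Integrating by parts in $I$ gives, for every $h\in H^1$,

$$|\langle h(\varphi-\bar\varphi)\rangle|\le\frac Ct\,\langle|h|+|\nabla h|\rangle.\tag{13}$$

Take $T=RD^{-1/4}$ and a time $t\in[T,2T]$ satisfying Eq. (11). Combining Eq. (12) with Eq. (13) for $h=g(\theta)$, we find

$$S(t)\ge\langle\theta\bar\varphi\rangle\ge\langle\bar\varphi\rangle-C\Big(\sqrt{DT^3}+e(T)+\frac1T+\frac{1}{T^2\sqrt D}\Big)=\langle\bar\varphi\rangle-\frac{C}{R^2}-o(1).$$

For large $R$ and small $D$, this exceeds $\alpha$. ∎

In the Couette example of Section II we have $t_m=O(D^{-1/3})$ and $t_b\asymp D^{-1/4}$. So the corollary is already sharp for a smooth steady flow.

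For unsteady flows, the shape of $f$ can change the exponent.

**Theorem 5.** *Let $f$ be degenerate and $0<a\le1$. For the flow (7) without kicks and small $D$,*

$$c\min\Big\{D^{-1/2},\ \big[D\ln(1/D)\big]^{-a}\Big\}\le t_b\le C\min\{D^{-1/2},\ D^{-a}\}.$$

For $0<a<1$, the exponent $\min(a,1/2)$ is strictly larger than the FKPP exponent $a/(1+a)$ of the same flow. Thus Theorem 2 does not extend to the Arrhenius term.

*Proof.* The upper bound follows from Propositions 1 and 3.

For the lower bound take $T=t_N$ with $N$ large, and put $\varepsilon=T^{-2}$. The interval $[0,T]$ consists of fewer than $2N$ phases, each a rest or a complete burst. We construct radii $R_j$, with $R_0=\delta/2$, such that after $j$ phases

$$\theta\le2j\varepsilon+\mathbf 1_{\{\|x\|\le R_j\}}.\tag{14}$$

Assume Eq. (14) at the start $t'$ of a phase of length $L$. Define

$$\epsilon(t)=2j\varepsilon+\frac{2K}{\tau}(4N\varepsilon)^2(t-t'),\qquad v=\theta-\epsilon(t).$$

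For large $N$, we have $\epsilon(t)\le(2j+1)\varepsilon\le4N\varepsilon$ throughout the phase. Since $f(\theta)\le K\theta^2$ and $v\le1$,

$$f(\theta)\le2Kv_++2K(4N\varepsilon)^2.$$

It follows that

$$\partial_tv+\mathbf u\cdot\nabla v-D\Delta v\le\frac{2K}{\tau}v_+.$$

By comparison and Eq. (8), at the end of the phase

$$v\le e^{2KL/\tau}\operatorname{Prob}\big[\,|\Xi|\ge\|x\|-R_j\,\big],$$

where $\Xi$ is the displacement during this phase alone.

In a rest, $\Xi$ is a centred Gaussian of variance $2DL$. In the $n$th burst, $\int\chi_1'=0$ gives

$$|\Xi|\le C\sqrt D\,\Big(m_n\max_{s\le1}|W_s|+|W_1'|\Big).$$

In both cases $\operatorname{Prob}[|\Xi|\ge r]\le Ce^{-cr^2/(D\Sigma)}$, where $\Sigma=L$ for a rest and $\Sigma=m_n^2$ for a burst. Set

$$R_{j+1}=R_j+C\sqrt{D\Sigma\,(L+\ln T)},$$

with $C$ large. Then $v\le\varepsilon$ for $\|x\|>R_{j+1}$. Since $\theta\le1$ elsewhere, Eq. (14) holds for $j+1$.

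The lengths of the rests and the numbers $m_n$ grow geometrically. Summing the increments of $R_j$ therefore gives

$$S(T)\le\delta+\frac{4N}{T^2}+C\sqrt D\,\Big(T+T^{1/(2a)}\sqrt{\ln T}\Big).$$

This is less than $\alpha$ when $T$ is the largest power of two below the claimed lower bound, with $c$ small. ∎

## IV. Conclusion

The regulating effect observed in Ref. [1] has a precise form that holds for all incompressible flows. A nondegenerate reaction can use the transport that the flow would provide at diffusivity $kD$, at the cost of a multiple of $k$ chemical times. The positive mixing and burning exponents then fill exactly the region $a\le1$, $b\le a/(1+a)$. Mixing gives an upper bound on the burning time, but does not determine it.

In steady flows with differential rotation, the law $t_b\asymp D^{-1/4}$ holds for FKPP and Arrhenius terms alike. It gives way to $D^{-1/2}$ once the front must cross streamlines. The independence from the reaction term does not extend to all flows: with $t_m\asymp D^{-1/3}$, the same pulsed shear has burning exponent $1/4$ for FKPP and $1/3$ for Arrhenius.

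Two questions remain open here. The flows of Theorems 3 and 5 have bounded speed, but their gradients grow with time, and their initial region is a strip. We do not know whether steady or time-periodic flows realize the whole range of exponents. Nor do we determine the small-$D$ exponents of the two time-periodic flows simulated in Ref. [1].
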